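# The Complexity of Probabilistic Extensions of Modal Mu-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantitative $\mu$-calculus is the basic fixpoint logic for Markov chains. Adding probability thresholds gives a logic containing P$\mu$TL, PCTL and the $\mu^p$-calculus, and adding independent products gives the calculus of Mio. We settle the main decision problems for these logics. With thresholds, model checking is in **P** for arbitrary fixpoint alternation. This rests on the recent algorithm for $\ell_\infty$-nonexpansive maps, from which we derive a polynomial-time algorithm for nested fixpoints of arbitrary monotone Boolean operators. With products, model checking is **PSPACE**-complete, and it remains so when thresholds and truncated sums are added. Finally, satisfiability is undecidable already for the basic calculus, even approximately, and its valid formulae are not recursively enumerable.

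## 1 Introduction

The modal $\mu$-calculus [Koz83] subsumes the usual temporal logics and still has a good algorithmic theory. Its model checking problem reduces to parity games, its satisfiability problem is decidable, and it has a complete axiomatization [Wal00].

A counterpart for probabilistic systems has been sought since the 1990s. Huth and Kwiatkowska [HK97] and Morgan and McIver [MM97] let formulae take values in $[0,1]$ and read the next operator as an expectation. Mio added independent products [Mio12a] and truncated sums [Mio12b]. Castro, Kilmurray and Piterman added thresholds and placed model checking in **NP** $\cap$ **co-NP** [CKP15]. Liu, Song, Wang and Zhang [LSWZ15] studied the two-valued logic P$\mu$TL, for which they proved that model checking is in **UP** $\cap$ **co-UP** and that satisfiability is decidable. Their motivation was that both problems were poorly understood for the real-valued calculi.

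In this paper we address these problems for the stronger calculi.

We first show that model checking with thresholds is in **P** (Thm. 5). Along the way we prove that nested fixpoints of any monotone Boolean operator, given as a black box, can be computed in polynomial time (Thm. 3). The previous bound was quasi-polynomial.

We then show that model checking with independent products is **PSPACE**-complete (Thms. 6 and 7). The upper bound covers all the above connectives together. Its core is a structural fact: although inner fixpoints depend discontinuously on outer variables, the solution of $n$ nested equations is pinned down by only $n$ polynomial conditions (Lemma 4).

Lastly, we show that satisfiability is undecidable even without thresholds, products or numerical constants, and that this basic calculus has no complete recursive axiomatization (Thm. 9).

**An illustrating example.** Consider a Markov chain that models a radio link, with propositions $ok$ (a packet gets through) and $down$. The formula
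$$\nu Z.\,[\mathsf X\,\mu Y.((ok\wedge Z)\vee(\neg down\wedge \mathsf X Y))]_{\ge 0.9}$$
states a guarantee that renews itself: with probability at least $0.9$, another packet gets through before the link is down, and the same guarantee holds at that moment.

Now suppose that $ok$ holds with probability $1/2$ at every step, and that each delivered packet is forwarded in three independent copies. The probability that the message survives forever is the value of $\nu Z.\mathsf X(ok\wedge(Z\odot Z\odot Z))$, where $u\odot v=u+v-uv$. It equals $(3-\sqrt5)/2$. Products thus lead to algebraic numbers, whose degree we must control under nesting.

**Motivation.** Guarantees that renew themselves describe maintenance goals of agents in stochastic environments, and products describe agents or tasks that replicate. Model checking tests a given design against such a goal. Satisfiability asks whether any design meets it.

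**Related work.** Chodil and Kučera proved that PCTL satisfiability is highly undecidable [CK25]. This carries over to every calculus containing PCTL, but their proof uses probability thresholds, which the basic calculus lacks. Our reduction simulates a coin by a game of matching pennies. That idea occurs in [CDGH15] and, for automata on the binary tree with its fixed measure, in [BFF+21].

Model checking with products is decidable through the theory of the reals. To our knowledge, the best bound available was the exponential space which that encoding gives. Mio and Simpson [MS17] treat the piecewise linear connectives.

Quas-polynomial algorithms for black-box nested fixpoints are due to Hausmann and Schröder [HS21] and to Arnold, Niwiński and Parys [ANP21]. Very recently, a search procedure of OpenAI [OAI26] was shown to approximate fixpoints of $\ell_\infty$-nonexpansive maps in polynomial time [Fea26, LXF26]. By known reductions [AM09, CF11] this solves stochastic parity games, and hence model checking for the basic calculus. Thresholds are discontinuous and are not covered. Section 4 uses this result, together with multiple discounting [dAHM03, CF11] and a way of recording priorities that resembles the dependencies of obligation games [CP17]. Sections 5 and 6 do not depend on it.

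## 2 Preliminaries

A *Markov chain* is a tuple $M=(S,T,L)$, where $S$ is a countable set of states, $T$ is a stochastic matrix and $L$ labels states with sets of atomic propositions. A chain given as input is finite, with rational probabilities written in binary. We write $\|\cdot\|$ for the maximum norm. A map is *nonexpansive* if it is $1$-Lipschitz for this norm.

A *system* is a list of equations
$$x_i=_{\sigma_i} f_i(x_1,\dots,x_n)\qquad(1\le i\le n),$$
where $\sigma_i\in\{\mu,\nu\}$ is the *sign* of $x_i$ and $f_i:[0,1]^n\to[0,1]$ is monotone. The variable $x_n$ is outermost. For values $z$ of $x_{k+1},\dots,x_n$, we define the solution $G_k(z)\in[0,1]^k$ of the first $k$ equations. The tuple $G_0(z)$ is empty. For $k\geq1$ put
$$h(t)=f_k(G_{k-1}(t,z),t,z).\tag{1}$$
Let $t^*$ be the least fixpoint of $h$ if $\sigma_k=\mu$, and the greatest one otherwise. Then $G_k(z)=(G_{k-1}(t^*,z),t^*)$. The *solution* of the system is $x^*=G_n$.

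The tuple $G_k(z)$ satisfies the first $k$ equations, and it is monotone both in $z$ and in the functions $f_i$. Moreover,
$$\sigma_k=\mu\ \text{ implies }\ h(t)>t\ \text{ for all }t<t^*.\tag{2}$$
Each argument about $\mu$ below has a mirror image for $\nu$, which we omit.

To *freeze* a variable is to delete its equation and replace it by a constant. The following fact is known [Mad97].

**Lemma 1.** *Freezing some variables at their values in the solution does not change the other coordinates of the solution.*

*Proof.* It suffices to freeze one variable $x_i$. We use induction on $n$, the case $i=n$ being the definition. Let $i<n$ and $\sigma_n=\mu$, and let $h,h'$ be the maps (1) for $x_n$ before and after freezing. By induction the inner solutions agree at $t^*$, so $h'(t^*)=t^*$. For $t<t^*$, induction shows that the old inner solution is obtained by freezing $x_i$ at $G_{n-1}(t)_i\le x_i^*$. Hence $h'(t)\ge h(t)>t$, and $t^*$ is the least fixpoint of $h'$. ∎

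## 3 The Calculi, Syntax and Semantics

The basic calculus $\mathrm q\mu$ has the grammar
$$\varphi::=\top\mid\bot\mid a\mid\neg a\mid Z\mid \mathsf X\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mu Z.\varphi\mid\nu Z.\varphi .$$
Given values for its free variables, a formula denotes a function $[\![\varphi]\!]_M:S\to[0,1]$. Constants and literals denote indicator functions, $\wedge$ and $\vee$ are minimum and maximum, and
$$[\![\mathsf X\varphi]\!]_M(s)=\sum_{s'}T(s,s')\,[\![\varphi]\!]_M(s').$$
Fixpoints are taken in $[0,1]^S$. The De Morgan dual $\overline\varphi$ of a closed formula denotes $1-[\![\varphi]\!]_M$.

We consider four kinds of further connectives, all applied pointwise:

- *convex combinations* $u+_\lambda v=\lambda u+(1-\lambda)v$, for rational $\lambda\in(0,1)$;
- *thresholds* $[u]_{\sim p}$, equal to $1$ if $u\sim p$ and to $0$ otherwise, for ${\sim}\in\{>,\ge\}$ and rational $p\in[0,1]$;
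- the *products* $u\cdot v$ and $u\odot v=u+v-uv$;
- the *truncated sums* $u\oplus v=\min(1,u+v)$ and $u\ominus v=\max(0,u+v-1)$.

The calculus $\mathrm q\mu^{\rm th}$ adds the first two kinds to $\mathrm q\mu$. The calculus $\mathrm q\mu^{\odot}$ adds only the products, and $\mathrm q\mu^{\rm all}$ adds all four kinds.

The $\mu^p$-calculus of [CKP15] is contained in $\mathrm q\mu^{\rm th}$. So are P$\mu$TL and PCTL, since $\mathsf X^{\sim p}\varphi$ is $[\mathsf X\varphi]_{\sim p}$ and $\varphi\,\mathsf U^{\sim p}\psi$ is $[\mu Y.\psi\vee(\varphi\wedge\mathsf XY)]_{\sim p}$.

*Model checking* asks whether $[\![\varphi]\!]_M(s)\sim p$, given a closed $\varphi$ and $M,s,\sim,p$. A *gate* is a constant $0$ or $1$, or one of the pointwise connectives, including $\min$ and $\max$. Copying is the gate $\min(u,u)$. In a *gate system*, each $f_i$ is a gate applied to variables.

**Lemma 2.** *(a) From $\varphi,M,s$ one can construct in polynomial time a gate system in which one variable has the value $[\![\varphi]\!]_M(s)$. Its gates are constants, $\min$, $\max$, convex combinations and the connectives of $\varphi$.*

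*(b) From a system with gates $0,1,\min,\max,+_{1/2},\cdot,\odot$ one can construct in polynomial time a Markov chain and a $\mathrm q\mu^\odot$ formula whose values are the coordinates of the solution.*

*Proof.* (a) Take a variable for each pair of a subformula occurrence and a state, and write expectations as chains of binary convex combinations. The variable of $\sigma Z.\psi$ copies that of $\psi$, and an occurrence of $Z$ copies that of its binder. Order the variables of binders according to their nesting, with the corresponding signs. Put all other variables innermost, where they depend on each other acyclically. This is the usual equational form of $\varphi$, with simultaneous fixpoints split by Bekić's principle [AN01].

(b) Let the states be the pairs $(i,b)\in\mathbb Z_n\times\{0,1\}$. From $(i,b)$ the chain moves to $(i+1,0)$ or $(i+1,1)$ with equal probability. The proposition $a_i$ marks the first component, and $coin$ holds when $b=1$. Put $R_{ij}=\mathsf X^dZ_j$, where $1\le d\le n$ and $d\equiv j-i-1\pmod n$.

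If $f_i=x_j+_{1/2}x_k$, let $\varphi_i=\mathsf X((coin\wedge R_{ij})\vee(\neg coin\wedge R_{ik}))$. Otherwise obtain $\varphi_i$ from $f_i$ by replacing each $x_j$ with $\mathsf XR_{ij}$. At $(i,b)$, the formula $\psi=\bigvee_i(a_i\wedge\varphi_i)$ has the value $f_i(z_1,\dots,z_n)$, where $z_j$ is the mean of $Z_j$ over $(j,0)$ and $(j,1)$. Thus the binder $\sigma_kZ_k$ acts only through the scalar $z_k$. By induction on $k$, the formula $\sigma_kZ_k\cdots\sigma_1Z_1.\psi$ has the value $f_i(G_k(z),z)$ at $(i,b)$, where $z=(z_{k+1},\dots,z_n)$. Take $k=n$. ∎

## 4 Model Checking with Thresholds

We use the following result, which at present is available in preprints.

**Theorem 1** ([OAI26], in the form of [LXF26, Sect. 3]; see also [Fea26, Thm. 4.1])**.** *Given an evaluation oracle for a nonexpansive map $F:[0,1]^n\to[0,1]^n$, a dyadic point $x$ with $\|F(x)-x\|\le2^{-q}$ can be found deterministically in time polynomial in $n$ and $q$.*

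A *$D$-mixture* is a convex combination of $0,1,x_1,\dots,x_n$ whose weights are multiples of $1/D$. A system is *$D$-affine* if each $f_i$ is continuous and equals some $D$-mixture at every point. On a segment, a continuous selection from finitely many affine functions is piecewise affine, with pieces among these functions. Hence each such $f_i$ is nonexpansive.

**Lemma 3.** *Consider a $D$-affine system and put $C=(2D)^n$. For every $k$ the following hold.*

1. *The map $G_k$ is nonexpansive.*
2. *If $\sigma_k=\mu$, then $h(t)-t\ge(t^*-t)/C$ for all $z$ and all $t\le t^*$.*
3. *For every $z$, the tuple $G_k(z)$ solves a nonsingular linear system $x_i=m_i(x_1,\dots,x_k,z)$, $i\le k$, in which the $m_i$ are $D$-mixtures.*

*Proof.* First consider any linear system as in item 3, with matrix $I-P$. Since $P$ is substochastic and $I-P$ is nonsingular, we have $(I-P)^{-1}=\sum_jP^j$. So each coordinate of the solution is a convex combination of $0$, $1$ and the coordinates of $z$. By Cramer's rule, the weights have the common denominator $|\det (D(I-P))|\le(2D)^k$.

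We now use induction on $k$, with $\sigma_k=\mu$.

For item 1, the map (1) is nonexpansive jointly in $(t,z)$. If $\|z'-z\|\le\varepsilon$, then $\min(1,t^*+\varepsilon)$ is a prefixpoint of the map (1) at $z'$. So $t^*$ is nonexpansive in $z$, and hence so is $G_k$.

For item 2, fix $z$. At each $t$, the map $h$ agrees with one of finitely many affine functions, obtained by substituting the solution of an inner linear system into a $D$-mixture. Such a function is a convex combination of $0,1,t$ and the coordinates of $z$, with denominator at most $C$. Let $\alpha$ be the weight of $t$. If $\alpha=1$ then $h(t)=t$, which (2) excludes for $t<t^*$. So $h$ is piecewise affine on $[0,t^*]$ with slopes at most $1-1/C$, and item 2 follows.

For item 3, if $t^*=0$ we add the equation $x_k=0$ to the inner linear system. Otherwise take a sequence $t\uparrow t^*$ along which the inner linear system and the mixture for $f_k$ stay the same. By continuity, $G_k(z)$ satisfies these $k$ equations. They are nonsingular because the Schur complement of the inner system is $1-\alpha\neq0$. ∎

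**Theorem 2.** *Given $D$, the signs and an oracle for the functions, the solution of a $D$-affine system can be computed exactly in time polynomial in $n$ and $\log D$.*

*Proof.* Let $\eta$ be the largest power of two not exceeding $1/(8nC^3)$, and put $\delta_i=\eta^{n+1-i}$. Define $F_i=(1-\delta_i)f_i$ if $\sigma_i=\mu$, and $F_i=(1-\delta_i)f_i+\delta_i$ if $\sigma_i=\nu$. For $0\le k<n$, the map
$$\Phi_k(z)=\big(F_i(G_k(z),z)\big)_{i>k}$$
is a contraction with factor $1-\delta_{k+1}$. Let $z^{(k)}$ be its fixpoint and let $x^{(k)}=(G_k(z^{(k)}),z^{(k)})$. Put $x^{(n)}=x^*$. Note that $x^{(0)}$ is the fixpoint of $F$.

We claim that $\|x^{(k)}-x^{(k-1)}\|\le2C\eta$. Let $\sigma_k=\mu$, write $z^{(k-1)}=(t,z)$, and take $h$ and $t^*$ at this $z$. Then $t=(1-\delta_k)h(t)$. Since $h(u)\le u$ for $u\ge t^*$, we have $t\le t^*$. Since $h(t)-t\le\delta_k$, Lemma 3 gives $t^*-t\le C\delta_k$. Therefore
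$$\|x^{(k-1)}-(G_k(z),z)\|\le C\delta_k\le C\eta .$$
This proves the claim for $k=n$. For $k<n$ it gives $\|\Phi_k(z)-z\|\le C\delta_k$, so that $\|z-z^{(k)}\|\le C\delta_k/\delta_{k+1}=C\eta$. The claim follows since $G_k$ is nonexpansive.

By Thm. 1 we can find $x$ with $\|F(x)-x\|\le\delta_1\eta$, and hence $\|x-x^{(0)}\|\le\eta$. Then $\|x-x^*\|\le3nC\eta<1/(2C^2)$. By Lemma 3, the coordinates of $x^*$ are fractions with denominators at most $C$. Continued fractions recover them from $x$. ∎

**Theorem 3.** *Suppose that the functions of a system map $\{0,1\}^n$ into $\{0,1\}$. Then its solution is Boolean. It can be computed in time polynomial in $n$, given an oracle for the functions on $\{0,1\}^n$.*

*Proof.* If $h$ is monotone and $h(0),h(1)\in\{0,1\}$, then its least fixpoint is $h(0)$ and its greatest is $h(1)$. By induction on $k$, for Boolean $z$ the tuple $G_k(z)$ is therefore Boolean, and it depends only on the restrictions of the $f_i$ to $\{0,1\}^n$. So we may replace $f_i$ by
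$$\hat f_i(x)=\max\Big\{\min_{j\in U}x_j\ :\ U\subseteq\{1,\dots,n\},\ f_i(\mathbf 1_U)=1\Big\},$$
where $\max\emptyset=0$ and $\min\emptyset=1$. The new system is $1$-affine. By monotonicity it suffices to let $U$ range over $\emptyset$ and the $n$ sets $\{j:x_j\ge x_l\}$. Thus $n+1$ oracle calls evaluate $\hat f_i$, and Thm. 2 applies. ∎

This already covers P$\mu$TL, and indeed every two-valued $\mu$-calculus whose modalities are monotone and computable in polynomial time. In $\mathrm q\mu^{\rm th}$, however, Boolean and real-valued fixpoints are interleaved. We separate them with a game.

The *fixpoint game* of a system has positions $(r,i)$ with $r\in(0,1]$. At $(r,i)$, player 0 chooses $y\in[0,1]^n$ with $f_i(y)\ge r$. Player 1 then chooses a position $(r',j)$ with $r'<y_j$. A player who cannot move loses. Player 0 wins an infinite play if the highest index occurring infinitely often has sign $\nu$.

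**Theorem 4** ([BKMP19], for the lattice $[0,1]$)**.** *Player 0 wins from $(r,i)$ if and only if $x_i^*\ge r$.*

**Theorem 5.** *The value of a closed $\mathrm q\mu^{\rm th}$ formula in a finite Markov chain is rational and can be computed in polynomial time. In particular, model checking for the $\mu^p$-calculus and for P$\mu$TL is in* **P**.

*Proof.* Let $E$ be the system from Lemma 2(a), and let $B$ be the set of indices of its threshold gates. We define a system $E'$. Its inner block consists of variables $x_{i,k}$ with $1\le i\le n$ and $0\le k\le n$, of sign $\sigma_i$ and ordered by $i$. Its outer block consists of variables $y_{b,k}$ with $b\in B$ and $1\le k\le n$, of sign $\sigma_k$ and ordered by $k$. Ties are broken arbitrarily. With $k'=\max(i,k)$, the equations are
$$\begin{aligned}
x_{i,k}&=f_i(x_{1,k'},\dots,x_{n,k'})&&(i\notin B),\\
x_{i,k}&=y_{i,k'}&&(i\in B),\\
y_{b,k}&=f_b(x_{1,0},\dots,x_{n,0})&&(b\in B).
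\end{aligned}$$

We claim that $x_{i,0}$ has the value $x_i^*$. In either game we may assume that player 0 assigns $0$ to every variable not occurring in the current equation. The game of $E'$ is then the game of $E$ with a record of the highest index seen since the last threshold. The only other change is one extra round before each threshold. Neither player gets stuck in that round. It does not affect later moves, because for $r>0$ the condition $f_b(y)\ge r$ just means $f_b(y)=1$.

Corresponding infinite plays have the same winner. If $B$ is visited finitely often, the play of $E'$ eventually stays in the inner block, which is ordered and signed as $E$ is. Otherwise the visits to $B$ cut the play into finite segments. Each segment contributes one $y_{b,k}$, where $k$ is its highest index. So the highest $k$ contributed infinitely often is the highest index occurring infinitely often in the play of $E$. Winning strategies therefore transfer in both directions, and Thm. 4 proves the claim.

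For Boolean values of the outer variables, the inner block is $D$-affine, where $D$ is the product of the denominators of the weights $\lambda$. Thm. 2 solves it exactly. Substituting the inner solution into the outer block gives a system of monotone $\{0,1\}$-valued functions, which we can thus evaluate at Boolean points in polynomial time. Thm. 3 solves this system. One more application of Thm. 2 yields the values $x_{i,0}$. ∎

## 5 Model Checking with Products

We first prove the upper bound for $\mathrm q\mu^{\rm all}$. As in [MS17], thresholds can be removed by the identities
$$[\varphi]_{>p}=\mu Y.\,Y\oplus(\varphi\ominus(1-p)),\qquad[\varphi]_{\ge p}=\nu Y.\,Y\ominus(\varphi\oplus(1-p)),$$
where $Y$ is fresh and constants are convex combinations of $\top$ and $\bot$. So in this section all gates are continuous. Fix the finitely many weights $\lambda$ of the instance. At every point a gate agrees with one of the *pieces*
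$$0,\quad 1,\quad u,\quad v,\quad \lambda u+(1-\lambda)v,\quad uv,\quad u+v-uv,\quad u+v,\quad u+v-1 .$$

The equations may have infinitely many solutions, so they do not determine $x^*$ algebraically. One can describe a least fixpoint $t^*$ through the inner solutions at $t<t^*$. But the inner solution may jump at $t^*$, and describing it separately there would double the description at every level. The next lemma avoids this doubling.

Let $c$ be a tuple of *parameters* in $[0,1]$. A *basic polynomial* has the form $x_i-\pi(u,v)$, where $\pi$ is a piece and $u,v$ are variables or parameters. A sequence $q_1,\dots,q_n$ of basic polynomials defines the sets
$$W_0=\mathbb R^n,\qquad W_j=\overline{W_{j-1}\setminus\{q_j=0\}}\ \cap\ \{q_j=0\},$$
where the bar denotes Euclidean closure. A point of $\mathbb R^n$ is *anchored over $c$* if it lies in $W_n$ for some such sequence.

Each step of this construction is monotone in $W_{j-1}$. So the sets computed in a slice, where some variables are held fixed, are contained in those computed from any larger starting set. This gives two rules.

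- **(A1)** If $y$ is anchored over $c$, and $z$ is anchored over $(c,y)$, then $(y,z)$ is anchored over $c$, by the concatenated sequence.
- **(A2)** If $z\in\mathbb R^{n-1}$ is anchored over $(c,t)$ by $q_1,\dots,q_{n-1}$, then $(z,t)\in W_{n-1}$ when $t$ is regarded as the $n$-th variable.

**Lemma 4.** *Consider a system of continuous functions with solution $x^*$. Suppose that on some neighbourhood of $x^*$ in $[0,1]^n$, each $f_i$ coincides with a gate applied to variables and parameters from $c$. Then $x^*$ is anchored over $c$.*

*Proof.* We use induction on $n$, for all $c$ simultaneously. The case $n=0$ is trivial. Let $U$ be an open neighbourhood as in the statement.

If some $x_i^*$ is $0$ or $1$, it is anchored by the polynomial $x_i$ or $x_i-1$. Freeze it and treat it as a parameter. Lemma 1, induction and (A1) then finish the proof. So assume $x^*\in(0,1)^n$, and let $\sigma_n=\mu$.

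Put $x(t)=(G_{n-1}(t),t)$, and let $x^-\le x^*$ be its limit as $t\uparrow t^*=x_n^*$. For $t<t^*$ we have $t<h(t)\le t^*$, so $h(t)\to t^*$. By continuity, $f_i(x^-)=x_i^-$ for all $i$. Let $J=\{j:x_j^-<x_j^*\}$ be the set of coordinates that jump, and let $N$ be its complement. Note that $n\in N$.

*Case 1: $J=\emptyset$.* For $t<t^*$ close to $t^*$ we have $x(t)\in U$. By induction, $G_{n-1}(t)$ is then anchored over $(c,t)$. Choose a sequence $t\uparrow t^*$ along which the anchoring polynomials $q_1,\dots,q_{n-1}$ stay the same, and along which $f_n$ agrees at $x(t)$ with the same piece $\pi$. Put $q_n=x_n-\pi$. By (A2), these points $x(t)$ lie in $W_{n-1}$. The numbers $q_n(x(t))=t-h(t)$ are nonzero and tend to zero. Hence $x^*\in W_n$.

*Case 2: $J\neq\emptyset$.* Choose numbers $m_j\in(x_j^-,x_j^*)$ for $j\in J$ such that $(x_N^*,m)\in U$. Let $E_N$ be the system obtained by freezing $x_J$ at $m$.

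We first show that $E_N$ has the solution $x_N^*$. By Lemma 1, freezing $x_J$ at $x_J^*\ge m$ gives $x_N^*$. So the solution of $E_N$ is at most $x_N^*$. Conversely, fix $x_n=t<t^*$. By Lemma 1, freezing $x_J$ at $x_J(t)\le m$ in the inner system gives the values $x_N(t)$. So the inner values of $E_N$ at $t$ are at least $x_N(t)$, and its outermost map (1) is at least $h(t)>t$. Its outermost variable therefore has value at least $t^*$. Its solution is then at least $x_N(t)$ for every $t<t^*$, and so at least $x_N^-=x_N^*$.

Next we show that $E_N$ satisfies the hypothesis of the lemma over $c$, *without* the new constants $m$. Let $i\in N$. Since $f_i(x^-)=f_i(x^*)$, monotonicity makes $f_i(x_N^*,\cdot)$ constant near $m$, with value $x_i^*\in(0,1)$. Suppose that the gate of $f_i$ has an argument $x_j$ with $j\in J$. Convex combinations, products and truncated sums are strictly increasing in each argument wherever their value lies in $(0,1)$. So the gate is $\min$ or $\max$. Local constancy forces its other argument to lie outside $J$, and to be the only argument attaining the extremum. Thus near $x_N^*$ the frozen function is a copy of that other argument.

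Both $N$ and $J$ have fewer than $n$ elements. By induction applied to $E_N$, the point $x_N^*$ is anchored over $c$. By Lemma 1 and induction, $x_J^*$ is anchored over $(c,x_N^*)$. Now apply (A1). ∎

Below, *exponential* means $2^{\mathrm{poly}(\ell)}$, where $\ell$ is the size of the gate system. Objects of exponential size are never stored: their bits are recomputed when needed. We use three standard results.

- Integer determinants are computable in polylogarithmic space [Ber84].
- Rational isolating intervals for the real roots of an integer polynomial are computable in polylogarithmic space [Nef94].
- Consider an existential formula over the reals with $n$ variables, at most one of them free, and of size $K$ in dense notation. An equivalent quantifier-free formula is computable in space $(n\log K)^{O(1)}$. This is the parallel time bound of [Ren92], read as a space bound.

**Lemma 5.** *For a system of continuous gates and each $k$, one can compute in polynomial space a set $\mathcal H_k\subseteq\mathbb Z[x_k,\dots,x_n]$ of exponential total size with the following property. For every $z\in[0,1]^{n-k}$ there is $H\in\mathcal H_k$ such that $H(\cdot,z)$ is not identically zero and vanishes at $G_k(z)_k$.*

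*Proof.* Put $\Delta=(2n+1)^n+1$. Consider a sequence $q_1,\dots,q_k$ of basic polynomials in $x_1,\dots,x_k$ with parameters $z$, scaled to have integer coefficients. On polynomials $R(e_1,\dots,e_k,t)$ of degree less than $\Delta$ in each variable, consider the linear map
$$R\mapsto R(q_1,\dots,q_k,x_k).$$
Its domain has dimension $\Delta^{k+1}$. Its image has dimension at most $((2k+1)\Delta)^k<\Delta^{k+1}$. So its matrix $A$, whose entries lie in $\mathbb Z[z]$, has a nonzero kernel at every $z$.

Write $\operatorname{adj}(sI+A^{\mathsf T}A)=\sum_rs^rB_r$. Diagonalizing $A^{\mathsf T}A$ shows that if the kernel at $z$ has dimension $d$, then $B_{d-1}(z)$ is a nonzero multiple of the orthogonal projection onto it. Hence some column of some $B_r(z)$ is a nonzero kernel element.

Regard each column of each $B_r$ as a polynomial $\sum_\alpha e^\alpha H_\alpha(t,z)$. Let $\mathcal H_k$ consist of all the $H_\alpha$, over all columns, all $r$ and all sequences $q$. Their number, degrees and coefficient lengths are exponential. Kronecker substitution reduces their computation to integer determinants of exponential size.

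Now fix $z$. By Lemma 4, some sequence $q$ anchors $G_k(z)$ over $z$. Let $R_0$ be a column that is a nonzero kernel element for this sequence. For $j=1,\dots,k$, obtain $R_j$ from $R_{j-1}$ by dividing by the highest power of $e_j$ that divides it and then setting $e_j=0$. Each $R_j$ is nonzero.

By induction on $j$, the function $R_j(q_{j+1},\dots,q_k,x_k)$ vanishes on $W_j$. Indeed, after the division it still vanishes on $W_{j-1}\setminus\{q_j=0\}$, and hence on the closure of that set. The last polynomial $R_k$ is one of the $H_\alpha(\cdot,z)$, and it vanishes at $G_k(z)_k$. ∎

In particular, $x_n^*$ has algebraic degree $2^{O(n\log n)}$, whatever the signs are.

**Theorem 6.** *Model checking for $\mathrm q\mu^{\rm all}$ is in* **PSPACE**.

*Proof.* Take the gate system from Lemma 2(a). Call $(t_k,\dots,t_n)\in[0,1]^{n-k+1}$ *admissible* if for each $j\ge k$ there is $H\in\mathcal H_j$ such that $H(\cdot,t_{j+1},\dots,t_n)$ is nonzero and has the root $t_j$. There are finitely many admissible tuples. By Lemma 5, each extends to an admissible $n$-tuple.

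Admissibility is expressed by a quantifier-free formula of exponential size in at most $n$ variables. So the finite set of all coordinates of admissible tuples has an existential definition with $n+1$ variables. Eliminate the quantifiers, and let $P$ be the product of the nonzero polynomials in the result. As the set is finite, $P$ vanishes on it.

We name each real root of $P$ by its rank, which takes polynomially many bits. Using $P$ and isolating intervals, the following tests on named roots become existential sentences of exponential size in $n$ variables: admissibility, an equation $f_k(t)=t_k$, and a comparison with $p$. Each test therefore takes polynomial space.

We now compute $G_k(z)$ recursively, for admissible $z$. Run through all named roots $t$ for which $(t,z)$ is admissible. For each of them, compute $G_{k-1}(t,z)$ and test whether $h(t)=t$. Keep the least successful $t$ if $\sigma_k=\mu$, and the greatest otherwise, together with its inner solution. By Lemma 5 the fixpoint $t^*$ is among the candidates, so the result is $G_k(z)$. The recursion has depth $n$ and stores $O(n)$ names at each level. ∎

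The matching lower bound needs neither thresholds nor truncated sums.

**Theorem 7.** *Model checking for $\mathrm q\mu^{\odot}$ is* **PSPACE**-*hard. Hence it is* **PSPACE**-*complete for both $\mathrm q\mu^\odot$ and $\mathrm q\mu^{\rm all}$.*

*Proof.* Let $Q_nb_n\cdots Q_1b_1.\theta$ be a quantified Boolean formula with alternating quantifiers and $Q_n=\exists$. Let $d_k$ be *true* if $Q_k=\exists$ and *false* otherwise, and let $d_0=\neg d_1$. Put $r_k=1024^k$, $K=2^{12}r_n$ and $\lambda_k=3r_k/K$. We locate a point $x\in[0,1]$ by the coordinate $y=K(x-\frac12)$ and measure distances in $y$. A monotone map $g$ *colours* $x$ true if $g(x)>x$, and false if $g(x)<x$.

*Fixpoints spread colours.* Given $g_0$, define
$$g_k(x)=\begin{cases}\nu t.\min\big(x+\lambda_k(1-x),\,g_{k-1}(t)\big)&\text{if }Q_k=\exists,\\ \mu t.\max\big((1-\lambda_k)x,\,g_{k-1}(t)\big)&\text{if }Q_k=\forall.\end{cases}$$
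The *window* of $x$ is the closed interval between $x$ and the first argument. For $|y|\le32r_n$, its length lies between $1.4r_k$ and $1.6r_k$. In the second case, $g_k(x)$ is the least $t\ge(1-\lambda_k)x$ with $g_{k-1}(t)\le t$, and the first case is dual. Hence:

**(W)** If $g_{k-1}$ gives the colour $d_k$ to an interior point of the window, then $g_k$ gives $d_k$ to $x$. If $g_{k-1}$ gives $\neg d_k$ to the whole window, then $g_k$ gives $\neg d_k$ to $x$.

*Monotone gates realize any circuit.* Let $u(x)$ be computed by a circuit over $x,1,+,-,\min,\max$. Write $\langle u\rangle_e=x+2^{-e}x(1-x)u(x)$. We have
$$\langle1\rangle_0=x\odot x,\quad\langle-1\rangle_0=x^2,\quad\langle x\rangle_0=x\odot x^2,\quad\langle-x\rangle_1=x^3+_{1/2}(x\odot x),$$
$$\langle u\rangle_{e+1}=\langle u\rangle_e+_{1/2}x,\qquad\langle u+v\rangle_{e+1}=\langle u\rangle_e+_{1/2}\langle v\rangle_e .$$
Also, $\langle\cdot\rangle_e$ commutes with $\min$ and $\max$. Keeping both $\langle v\rangle_e$ and $\langle-v\rangle_e$ for each node $v$ of the circuit, we compute some $\langle u\rangle_e$ with polynomially many gates of Lemma 2(b). This map colours $(0,1)$ by the sign of $u$.

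*The initial colouring.* Put $y_n=y$ and $y_{k-1}=|y_k|-32r_{k-1}$. Let $u_0$ be $\theta$, evaluated with $\min,\max,-$ at the inputs $b_k=\max(-1,\min(1,y_k))$. For $0\le k\le n$ put
$$u_{k+1}=\begin{cases}\max(u_k,\,|y_k|-r_k)&\text{if $d_k$ is true},\\ \min(u_k,\,r_k-|y_k|)&\text{otherwise}.\end{cases}$$
Let $g_0=\langle u_{n+1}\rangle_e$.

Lay out the evaluation tree as follows. The root has height $n$ and centre $0$. A node $w$ of height $k\geq1$ and centre $c_w$ has two children, with centres $c_w\pm32r_{k-1}$. By downward induction, within distance $32r_k$ of $c_w$ we have $y_k=\pm(y-c_w)$ with a fixed sign. So $y_k$ has opposite signs at the two children, and we let this sign be their value of $b_k$. Every node then has a truth value. For $w$ of height $k\ge1$, the map $g_0$ gives

- the colour $d_k$ to points with $r_k<|y-c_w|\le22r_k$;
- the colour $\neg d_k$ to points with $|y-c_w|<r_k$ that are farther than $r_{k-1}$ from the centres of both children.

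*Correctness.* For $w$ of height $k$ let $V_w=[c_w-10r_k,c_w+10r_k]$. We prove by induction on $k$:

**(∗)** If $w$ has the value $d_k$, then $g_k$ colours all of $V_w$ with $d_k$. Otherwise it colours some point of $V_w$ with $\neg d_k$.

For a leaf, the inputs $b_j$ are constant on $V_w$ and equal to the assignment of $w$. So (∗) holds by the definition of $u_1$, with $c_w$ as the witness in the second case.

Let $k\ge1$. The windows of the first $k-1$ steps have total length at most $2r_{k-1}$. By (W), a point keeps its colour through these steps if all points within that distance initially share it. Thus $g_{k-1}$ gives $d_k$ to all points with $1.1r_k\le|y-c_w|\le20r_k$. It gives $\neg d_k$ to all points with $|y-c_w|\le0.9r_k$ outside the intervals $V$ of the children.

Suppose that some child has the value $d_k$, so that $w$ does too. By induction, $g_{k-1}$ gives $d_k$ to a point within $0.1r_k$ of $c_w$. Near $w$, the gaps between points of this colour then have length at most $1.2r_k$. So the window of every point of $V_w$ contains such a point in its interior, and (W) gives (∗).

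Otherwise $w$ and both children have the value $\neg d_k=d_{k-1}$. By induction, $g_{k-1}$ gives this colour to all points with $|y-c_w|\le0.9r_k$. That interval contains the window of $c_w-\frac78r_k$ if $Q_k=\exists$, and of $c_w+\frac78r_k$ if $Q_k=\forall$. This point is the required witness.

Let $x_0$ be the point with $y=-\frac78r_n$. We have shown that the quantified formula is true if and only if $g_n(x_0)>x_0$.

Finally, $g_n(x_0)$ is the value of $t_n$ in the system with the equations
$$t_k=_\nu\min(t_{k+1}+\lambda_k(1-t_{k+1}),\,t_{k-1})\quad\text{or}\quad t_k=_\mu\max((1-\lambda_k)t_{k+1},\,t_{k-1}),$$
according to $Q_k$. Here $t_{n+1}$ stands for $x_0$ and $t_0$ for $g_0(t_1)$. Dyadic convex combinations are obtained by repeated averaging, and all auxiliary gates are placed innermost. Lemma 2(b) completes the reduction. ∎

## 6 Satisfiability Decision

We return to $\mathrm q\mu$. It has no connective that tosses a coin, and the transition probabilities of a model are arbitrary. However, $\mathsf Xa\wedge\mathsf X\neg a$ never exceeds $1/2$, and it reaches $1/2$ when $a$ is a fair coin. So a conjunction can ensure that a model gains nothing by biasing its coins.

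A *probabilistic automaton* $\mathcal A$ has finitely many states, an initial state, a set of accepting states and a rational stochastic matrix for each letter. For a finite word $w$, the number $\mathcal A(w)$ is the probability of ending in an accepting state. For an infinite word, it is the probability of visiting accepting states infinitely often.

**Theorem 8.** *The following hold for probabilistic automata.*

1. *For fixed rational $0<\varepsilon<1/2$, no algorithm distinguishes those with $\mathcal A(w)>1-\varepsilon$ for some finite $w$ from those with $\mathcal A(w)\le\varepsilon$ for all finite $w$* [CL89, MHC03].
2. *It is undecidable whether the supremum of $\mathcal A(w)$ over finite words is $1$* [GO10].
3. *The set of those with $\mathcal A(w)=0$ for all infinite $w$ is $\Sigma^0_2$-complete* [CSV11].

**Lemma 6.** *From $\mathcal A$ one can construct a closed $\mathrm q\mu$ formula $\varphi_{\mathcal A}$ with the following properties, where $w$ ranges over infinite words.*

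*(a) At every state of every Markov chain, its value is at most $\sup_w\mathcal A(w)$.*

*(b) For each $w=w_0w_1\cdots$ there is a chain $M_w$ in which every state reached after $i$ steps gives it the value $\mathcal A(w_iw_{i+1}\cdots)$. If $w$ is eventually constant, $M_w$ can be taken finite.*

*If all accepting states are absorbing, then $\varphi_{\mathcal A}$ can be taken $\nu$-free.*

*Proof.* Let $D$ be a common denominator of the probabilities. Then there are states $\delta_j(q,a)$, for $j\in\mathbb Z_D$, such that on reading $a$ in $q$ the automaton moves to $\delta_j(q,a)$ for a uniformly random $j$. Choose propositional formulae $letter_a$ and $coin_j$ such that every valuation satisfies exactly one formula of each family, and all combinations are possible. Consider the equations
$$Z_q=\bigvee_a\Big(letter_a\wedge\bigwedge_{r\in\mathbb Z_D}\mathsf X\bigvee_{j\in\mathbb Z_D}\big(coin_j\wedge Z_{\delta_{j+r}(q,a)}\big)\Big).\tag{3}$$
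Give accepting states the sign $\nu$ and put them outermost. Give the other states the sign $\mu$. The definition in Section 2, read over the lattice $[0,1]^S$, turns (3) into closed formulae by substitution. Let $\varphi_{\mathcal A}$ be the formula for the initial state. The variable of an absorbing accepting state has the value $1$ and can be replaced by $\top$.

Compare (3) with the *averaged* system, where the conjunction over $r$ is replaced by the mean over $r$. At a state $s$ with letter $a$, its right-hand side is
$$\sum_{s'}T(s,s')\,\frac1D\sum_{j}Z_{\delta_j(q,a)}(s'),$$
whatever the coins of the successors are. This is the transition operator of the product of $M$ and $\mathcal A$. So the inner least fixpoint is the expected value of the outer variables at the first accepting visit. The $m$-th outer approximant is the probability of at least $m$ further accepting visits. By dominated convergence, these approximants decrease to the greatest fixpoint. Thus the averaged system yields the expectation of $\mathcal A(w)$ over the random word $w$ generated by $M$. A minimum is at most a mean, which proves (a).

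For (b), let $M_w$ have the states $(i,j)\in\mathbb N\times\mathbb Z_D$, with letter $w_i$ and coin $j$. It starts in $(0,0)$ and moves from $(i,j)$ to a uniformly random $(i+1,j')$. In both systems, the right-hand sides always denote functions independent of $j$, and so do all fixpoints at every level. On such arguments the $D$ conjuncts in (3) are equal. By induction on the nesting, the two systems have the same solution. If $w$ is eventually constant, we stop increasing $i$ once it is. ∎

**Theorem 9.** *The following hold for closed $\mathrm q\mu$ formulae.*

1. *For fixed rational $0<\varepsilon<1/2$, no algorithm distinguishes $\nu$-free formulae that exceed $1-\varepsilon$ somewhere in a finite chain from those that are at most $\varepsilon$ everywhere in all countable chains. So satisfiability with any threshold in $(0,1)$ is undecidable, over finite and over countable chains.*
2. *It is undecidable whether a $\nu$-free formula takes the value $1$ in some countable chain.*
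3. *The formulae that have the value $1$ everywhere in all countable chains are not recursively enumerable.*
4. *The pairs of equivalent formulae are not recursively enumerable, over finite or over countable chains.*

*Proof.* Given an automaton on finite words, add a letter $\#$ that sends accepting states to a new sink and the other original states to a second sink. Make the first sink the only accepting state, and let $\varphi$ be the $\nu$-free formula of Lemma 6. Let $v$ be the supremum of the original acceptance probabilities. Then $\varphi$ never exceeds $v$. For each finite word $w$, it takes the acceptance probability of $w$ in the finite chain $M_{w\#^\omega}$. So item 1 follows from Thm. 8(1).

For item 2, consider $\mu Y.(\varphi\vee\mathsf XY)$. It never exceeds $v$, because the constant $v$ is a prefixpoint. It attains $v$ at the start of the chain for a word that lists all finite words, separated by $\#$. Apply Thm. 8(2).

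For item 3, Lemma 6 shows that $\overline{\varphi_{\mathcal A}}$ is everywhere $1$ if and only if $\mathcal A(w)=0$ for all infinite $w$. Apply Thm. 8(3).

For item 4, the formulae $\varphi\wedge\overline\varphi$ and $\varphi$ are equivalent if and only if $\varphi$ never exceeds $1/2$. Over either class of chains, this means $v\le1/2$. An enumeration of the equivalent pairs, run in parallel with a search for a word accepted with probability above $1/2$, would contradict Thm. 8(1). ∎

## 7 Discussion

For model checking, the dividing line is not the one between two-valued and real-valued logics. Expectations and thresholds can be nested freely within polynomial time, whereas the two products make the problem **PSPACE**-complete. Both upper bounds also hold over Markov decision processes, because modalities that optimize over actions only add $\min$ and $\max$ gates. The polynomial in Thm. 5 inherits a very large degree from Thm. 1, and we do not claim that the algorithm is practical.

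For satisfiability, the line falls earlier. P$\mu$TL rounds every expectation to a truth value at once, and it is decidable [LSWZ15]. If expectations are passed on unrounded, least fixpoints alone make the best attainable value impossible to approximate. This explains why a restriction like the one made by Liu, Song, Wang and Zhang is needed.
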